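\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\proj}{proj}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{An Integral Test for Typical Besicovitch Sets and Their Slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bell, Fleissner-Kates and Keleti showed that in a typical compact family of lines in $\R^n$ with a line in every direction, any given line meets the other members in a set of length zero. We replace length by the Hausdorff measure with gauge $r\phi(r)^{n-1}$, for any nonincreasing $\phi$ with $\int_0 dr/(r\phi(r))=\infty$. The same holds, with gauge $r^d\phi(r)^{n-1}$, for non-tangential intersections with all $d$-dimensional $C^{1,\alpha}$ manifolds at once. The union of the family is null for $r^n\phi(r)^{n-1}$.

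In the plane the integral condition is also necessary. This determines all gauges that admit a null planar Besicovitch set, and answers a question left open by Keich. For $n\ge3$ we prove that necessity is equivalent to the conjectured sharp lower bound for the volume of neighborhoods of Besicovitch sets. We also prove the projection conjecture of Bell, Fleissner-Kates and Keleti.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Historical background and motivation}
A \emph{Besicovitch set} is a subset of $\R^n$ in which every direction is realized by a unit segment. Such sets can have volume zero. K\"orner \cite{Kor} showed that in the plane this is the typical behavior in the sense of Baire category. K\'atay \cite{Kat} proved that for a typical planar family of lines, every line meets the other members of the family in a set of length zero. Bell, Fleissner-Kates and Keleti \cite[Theorem 1.1]{BFK} extended this to $\R^n$. Our aim is to find out how small these intersections really are.

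The answer is tied to the fine size of Besicovitch sets. Let $V_n(\delta)$ be the infimum of the volumes of their $\delta$-neighborhoods in $\R^n$. By C\'ordoba \cite{Cor} and Keich \cite{Kei}, $V_2(\delta)\approx1/\log(1/\delta)$. In 2026 Fern\'andez-Delgado and de la Salle \cite{FS}, and then Altaf \cite{Alt}, constructed Besicovitch sets with $\delta$-neighborhoods of volume $O(\log^{1-n}(1/\delta))$. The matching bound
\begin{equation}\label{V}
V_n(\delta)\ge c_n\log^{1-n}(1/\delta)\qquad(0<\delta\le1/2)\tag{V}
\end{equation}
is conjectured; see \cite{FS}. To our knowledge it is open for every $n\ge3$. It does not follow from Kakeya estimates with a loss $\delta^\eps$, such as that of Wang and Zahl \cite{WZ}.

For Hausdorff measures there has been a gap even in the plane. Keich placed the critical gauge between $r^2\log(1/r)$ and $r^2\log(1/r)(\log\log(1/r))^{2+\eps}$. He left open whether a Besicovitch set can be null for $r^2\log(1/r)$; see Chen, Yan and Zhong \cite{CYZ}, who study examples of finite measure for this gauge. Likewise, the volume bounds of \cite{FS,Alt} give finite measure for $r^n\log^{n-1}(1/r)$.

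One integral test governs both the sets and their intersections with lines.

\begin{theorem}\label{t:lines}
Let $n\ge2$, and let $\phi:(0,\infty)\to[1,\infty)$ be nonincreasing with
\begin{equation}\label{O}
\int_0^1\frac{dr}{r\phi(r)}=\infty.
\end{equation}
There is a compact family $\cL$ of lines in $\R^n$, with a line in every direction, such that
\begin{enumerate}[(a)]
\item $\bigcup\cL$ has zero Hausdorff measure for the gauge $r^n\phi(r)^{n-1}$;
\item for every line $\Lambda$, the set $\Lambda\cap\bigcup_{\ell\in\cL,\,\ell\ne\Lambda}\ell$ has zero Hausdorff measure for the gauge $r\phi(r)^{n-1}$.
\end{enumerate}
If $n=2$, then \eqref{O} is necessary for each of (a) and (b).
\end{theorem}

The theorem of \cite{BFK} is the case $\phi\equiv1$. One may take $\phi(r)=\log(1/r)\log\log(1/r)$ for small $r$.

\subsection{Definitions and notation}

\begin{definition}
A \emph{weight} is a nonincreasing function $w:(0,\infty)\to[1,\infty)$. For $E\subseteq\R^n$, let $\cH^{d,w}_\infty(E)$ be the infimum of $\sum r_i^dw(r_i)$ over countable covers of $E$ by open balls of radii $r_i$. We call $E$ \emph{$(d,w)$-null} if this is zero, that is, if $E$ has zero Hausdorff measure for the gauge $r^dw(r)$.
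\end{definition}

Multiplying the radii by $C\ge1$ multiplies the sum by at most $C^d$. So a change of norm or an invertible affine map changes $\cH^{d,w}_\infty$ by a bounded factor.

\begin{definition}[\cite{BFK}]
For compact metric spaces $X,Y$, a \emph{code set} is a compact subset of $X\times Y$ that projects onto $X$. Code sets form a compact space $\cC(X,Y)$ in the Hausdorff metric, and a property is \emph{typical} if it holds on a residual subset. For $A\subseteq\RP^{n-1}\times\R^n$ and $U\subseteq\RP^{n-1}$ we write
\[
\cL(A)=\{l+y:(l,y)\in A\},\qquad K(A)=\bigcup\cL(A),\qquad A_U=A\cap(U\times\R^n).
\]
\end{definition}

\begin{definition}
A \emph{Besicovitch family} is a compact family $\cL$ of lines with a line in every direction. For a $C^1$ submanifold $M\subset\R^n$, the \emph{crossing set} $\Cr(\cL,M)$ consists of the $z\in M$ that lie on a line of $\cL$ not tangent to $M$ at $z$.
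\end{definition}

If $M$ is a line, the crossing set is the set in Theorem~\ref{t:lines}(b).

\subsection{Further results}
Theorem~\ref{t:lines} is contained in the next two theorems.

\begin{theorem}\label{t:main}
Let $n\ge2$ and let the weight $\phi$ satisfy \eqref{O}. A typical $A\in\cC(\RP^{n-1},[0,1]^n)$ has the following properties, for all $1\le d\le n-1$ and $0<\alpha\le1$.
\begin{enumerate}[(a)]
\item $K(A)$ is $(n,\phi^{n-1})$-null.
\item $\Cr(\cL(A),M)$ is $(d,\phi^{n-1})$-null for every $d$-dimensional $C^{1,\alpha}$ submanifold $M$.
\item $\Cr(\cL(A),M)$ is $(d,\phi^{d})$-null for every $d$-dimensional $C^1$ submanifold $M$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:equiv}
For $n\ge2$ and $1\le d\le n-1$ the following are equivalent.
\begin{enumerate}[(i)]
\item The volume bound \eqref{V} holds.
\item Whenever a weight $\phi$ violates \eqref{O}, no Besicovitch set is $(n,\phi^{n-1})$-null.
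\item Whenever a weight $\phi$ violates \eqref{O}, every Besicovitch family crosses some affine $d$-plane in a set that is not $(d,\phi^{n-1})$-null.
\end{enumerate}
In particular, by C\'ordoba's theorem, all three hold for $n=2$.
\end{theorem}

In the plane this settles Keich's problem with no regularity assumption on the gauge.

\begin{corollary}\label{c:keich}
Let $h:(0,\infty)\to(0,\infty)$ be nondecreasing with $h(0+)=0$. There is a Besicovitch set $B\subset\R^2$ with $\cH^h(B)=0$ if and only if
\[
\int_0^1\Big(\sup_{0<s\le r}\frac{s^2}{h(s)}\Big)\frac{dr}r=\infty,
\]
and then $B$ can be taken compact. For $h(r)=r^2\log(1/r)(\log\log(1/r))^a$ the condition is $a\le1$.
\end{corollary}

For $n\ge3$ we do not prove \eqref{V}, so the necessity of \eqref{O} remains conditional. At the level of powers of the logarithm there is an unconditional answer in terms of
\[
\beta_n=\limsup_{\delta\to0}\frac{\log(1/V_n(\delta))}{\log\log(1/\delta)}\in[n-1,\infty].
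\]

\begin{theorem}\label{t:exp}
Let $1\le d\le n-1$, and let $w$ be a weight equal to $\log^\beta(1/r)$ for small $r$. If $\beta<\beta_n$, a typical $\cL(A)$ crosses every $d$-dimensional $C^{1,\alpha}$ submanifold in a $(d,w)$-null set. If $\beta>\beta_n$, every Besicovitch family crosses some affine $d$-plane in a set that is not $(d,w)$-null.
\end{theorem}

Finally, a short separate argument proves \cite[Conjecture 1]{BFK}. That paper obtains the statement for almost every subspace, and credits the case $k=n=1$ to K\'atay.

\begin{theorem}\label{t:proj}
For a typical $A\in\cC([0,1]^k,[0,1]^n)$ we have $\cH^k(\proj_\Pi A)=0$ for every $k$-dimensional subspace $\Pi\subset\R^{k+n}$ other than $\R^k\times\{0\}$.
\end{theorem}

Several ingredients are borrowed. The category arguments follow \cite{Kor,Kat,BFK}. The digit construction of Lemma~\ref{l:digits} is that of Sawyer \cite{Saw}; see also \cite{Kei,Bis}. Controlling all slices by concentration and a net at each scale is the method of Shmerkin and Suomala \cite{SS}. The passage from single-scale bounds to Hausdorff measure follows Bourgain \cite{Bou} and Keich.

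\subsection{AI declaration}
The results and the text were produced by an AI system, Claude. They have not been independently refereed.

\section{Preliminaries}

Put $p=n-1$ and write points as $(x,t)\in\R^p\times\R$. We call $t$ the height, and $E_t$ is the section of $E$ at height $t$. The line $x=mt+b$ has \emph{slope} $m$. Except in Fourier transforms, distances and balls are taken in the maximum norm. For sets, $|\cdot|$ is Lebesgue measure. Let $I=[0,1)^p$, and let $\cD_j$ be its half-open dyadic subcubes of side $2^{-j}$, said to have \emph{level} $j$.

Set $v_k=V_n(2^{-k})$. This sequence is nonincreasing, and $v_k\ge2^{-kn}$. By monotonicity and Cauchy condensation, for each $R>0$,
\begin{equation}\label{cond}
\eqref{O}\iff\sum_k\frac1{\phi(2^{-Rk})}=\infty\iff\sum_s\frac{2^s}{\phi(2^{-R2^s})}=\infty.
\end{equation}

We first reduce typical statements to a local construction. Let $U_0$ and $U_1$ be the sets of directions with slopes in $[0,1]^p$ and $[1/3,2/3]^p$. An \emph{$\eps$-fan} is a compact $D\subset U_0\times B(0,\eps)$ that projects onto $U_0$. For $d\le p$, let $P:\R^p\to\R^d$ keep the first $d$ coordinates, and put $\pi_m(x,t)=P(x-mt)$. Let $\Gamma(L)$ be the set of $L$-Lipschitz maps $\gamma:[0,1]^d\to[-L,L]^n$ with
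\begin{equation}\label{trans}
|\pi_m(\gamma(u)-\gamma(u'))|\ge|u-u'|/L\qquad(m\in[0,1]^p,\ u,u'\in[0,1]^d).
\end{equation}
Let $\Gamma(L,\alpha)$ consist of those with $\|\gamma\|_{C^{1,\alpha}}\le L$. Both classes are compact in the uniform norm.

\begin{lemma}\label{l:baire}
Let $\cM_L$ be the family of images of maps in $\Gamma(L)$, or the family of images of maps in $\Gamma(L,\alpha)$, or $\{[-L,L]^n\}$ with $d=n$. Suppose that for all $L\in\mathbb N$ and $0<\eps<1$ there is an $\eps$-fan $D$ with
\[
\cH^{d,w}_\infty(M\cap K(D))<\eps\qquad\text{for all }M\in\cM_L.
\]
Then for a typical $A\in\cC(\RP^{n-1},[0,1]^n)$ the following are $(d,w)$-null, respectively: the crossing sets of all $d$-dimensional $C^1$ submanifolds; those of all $d$-dimensional $C^{1,\alpha}$ submanifolds; the set $K(A)$.
\end{lemma}

\begin{proof}
Fix $L$, $\eta>0$ and $T\in GL_n(\mathbb Q)$. Let $\mathcal G$ be the set of $A$ with $\cH^{d,w}_\infty(TM\cap K(A_{TU_1}))<\eta$ for all $M\in\cM_L$. If $A_i\to A$ and $M_i\to M$, any open set containing $TM\cap K(A_{TU_1})$ contains $TM_i\cap K((A_i)_{TU_1})$ for large $i$. As $\cM_L$ is compact, the complement of $\mathcal G$ is closed.

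Sets of the form $\bigcup_{i=1}^NF_i\times\{y_i\}$, with closed $F_i$ covering $\RP^{n-1}$ and $y_i\in(0,1)^n$, are dense. Given one, choose $L'$ so that every $M-T^{-1}y_i$ with $M\in\cM_L$ lies in a member of $\cM_{L'}$. Take an $\eps$-fan $D$ for $L'$. Replace $F_i\times\{y_i\}$ by the part over $F_i$ of
\[
\{(Tl,y_i+Ty):(l,y)\in D\}\ \cup\ \big((\RP^{n-1}\setminus\operatorname{int}TU_0)\times\{y_i\}\big).
\]
This moves the code set by $O(\eps)$. Since $U_1\subset\operatorname{int}U_0$, the contents in the definition of $\mathcal G$ are $O(N\eps)$. Thus $\mathcal G$ is dense. Consequently, for typical $A$, the set $TM\cap K(A_{TU_1})$ is null for all rational $T$, all $L$ and all $M\in\cM_L$. This settles the third case, because the sets $TU_1$ cover all directions.

Now let a manifold $M$ be crossed at $z$ in direction $l$. Some invertible $T$ maps $(\frac12,\dots,\frac12,1)$ into $l$, and maps $\R^d\times\{0\}$ onto the tangent space at $z$. After a small perturbation $T$ is rational, $l\in TU_1$, and each $\pi_m\circ T^{-1}$, $m\in[0,1]^p$, is injective on the tangent space. So $z$ has a neighborhood in $M$ of the form $TM'$ with $M'\in\bigcup_L\cM_L$. For each $T$, countably many such neighborhoods cover all points that have one. The crossing set is therefore a countable union of null sets.
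\end{proof}

We pass between Besicovitch sets and slopes by two observations. First, if $B$ is a Besicovitch set, then
\[
B^*=(3\sqrt n\,B+\mathbb Z^n)\cap[0,3]^n
\]
contains, for every $m\in[0,1]^p$, a segment $\{(mt+a(m),t):0\le t\le2\}$ with $a(m)\in[0,1]^p$. Second, if $E=\{(mt+b(m),t):m\in I,\ 0\le t\le1\}$, then
\begin{equation}\label{sections}
v_k\lesssim\int_0^1|E_t+B(0,2^{-k})|\,dt.
\end{equation}
Indeed, the set measured on the right has volume $\gtrsim2^{-kn}$ within distance $2^{1-k}$ of each point of $E$. It therefore controls the volume of the $2^{-k}$-neighborhood of $E$, and boundedly many rotated copies of $E$ form a Besicovitch set.

The next lemma turns small volume into smallness of every horizontal section.

\begin{lemma}\label{l:model}
For each $k\ge1$ there is $a_k:I\to[0,1]^p$, constant on the cubes of $\cD_{2k}$, such that for every $t\in[0,1]$ the set $\{mt+a_k(m):m\in I\}$ is covered by $O_n(v_k4^{kp})$ balls of radius $4^{-k}$.
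\end{lemma}

\begin{proof}
Take a Besicovitch set $B$ whose $2^{-k}$-neighborhood has volume at most $2v_k$, and let $a$ be as above. The set $B^*$ meets $O(v_k2^{kn})$ dyadic cubes of side $2^{-k}$. Let $N(t)$ count those that meet height $t$.

Write $m=q+2^{-k}u$ with $q\in I\cap2^{-k}\mathbb Z^p$ and $u\in I$. Put $a_k(m)=2^{-k}(q_1u+a(u))$, where $q_1$ is the first coordinate of $q$. Then
\[
mt+a_k(m)=qt+2^{-k}\big(u(t+q_1)+a(u)\big).
\]
For fixed $q$, these points lie in $N(t+q_1)$ cubes of side $4^{-k}$. Moreover
\[
\sum_qN(t+q_1)\lesssim2^{k(p-1)}v_k2^{kn}=v_k4^{kp}.
\]
Finally, on each cube of $\cD_{2k}$ replace $a_k$ by its value at the corner. Each new point is within $4^{-k}$ of an old one.
\end{proof}

\begin{lemma}\label{l:digits}
Let $t_{k_0}\le t_{k_0+1}\le\cdots$ be bounded, and put $\lambda_k=t_{k+1}-t_k$. Assume that the nonzero $\lambda_k$ are nonincreasing. For a sequence $e=(e_j)_{j\ge1}$ in $\{0,1\}^p$, consider the line
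\[
x_e(t)=t\sum_{j\ge1}2^{-j}e_j-\sum_{j>k_0}t_j2^{-j}e_j.
\]
Let $k\ge k_0$, $\lambda_k>0$ and $t\in[t_k,t_{k+1}]$. If $Pe_j=Pe_j'$ for all $j\le k$, then
\[
|P(x_e(t)-x_{e'}(t))|\le2\lambda_k2^{-k}.
\]
\end{lemma}

\begin{proof}
The left side is at most $\sum_{j>k}|t-t_j|2^{-j}\le\lambda_k\sum_{j>k}(j-k)2^{-j}$.
\end{proof}

Take $d=p$, $k_0=0$ and $t_j=\min(j/k,1)$. Each section at a height in $[0,1]$ is then covered by $2^{jp}$ balls of radius $2^{2-j}/k\ge4^{-k}$, for some $j<k$. By \eqref{sections}, $v_{2k}\lesssim k^{-p}$. This recovers the known bound \cite{Kei,FS,Alt}
\begin{equation}\label{upper}
v_k\lesssim k^{-p}.
\end{equation}

\section{Typical Besicovitch Sets are Thin on Every $C^1$ Manifold}

\begin{proof}[Proof of Theorem~\ref{t:main}(c)]
We check the hypothesis of Lemma~\ref{l:baire} for $\Gamma(L)$. Let $0<\eta<1$. Put $\lambda_k=\eta/\phi(4^{-k})$ if this number is at least $2^{-k}$, and $\lambda_k=0$ otherwise. By \eqref{cond}, $\sum\lambda_k=\infty$. Start from $t_{k_0}=-L$, and let $t_{k+1}=t_k+\lambda_k$ until the height $L$ is reached. Reset all later $\lambda_k$ to zero. For large $k_0$, the lines of Lemma~\ref{l:digits} form an $\eps$-fan $D$.

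Let $M$ be the image of $\gamma\in\Gamma(L)$. For $k\ge k_0$ with $\lambda_k>0$, call the word $(Pe_1,\dots,Pe_k)$ \emph{hit} if some line $x_e$ beginning with this word meets $M$ at a point $z$ of height $t\in[t_k,t_{k+1}]$. Suppose that another line $x_{e'}$, of slope $m'$, begins with the same word and meets $M$ at $z'$. Then
\[
|\pi_{m'}(z-z')|=|P(x_e(t)-x_{e'}(t))|\le2\lambda_k2^{-k}.
\]
By \eqref{trans}, $|z-z'|\le2L^2\lambda_k2^{-k}$.

So $M\cap K(D)$ is covered by balls of radius $3L^2\lambda_k2^{-k}\ge4^{-k}$, one for each hit word with no shorter hit prefix. These words describe disjoint dyadic cubes in $[0,1)^d$, so their lengths satisfy $\sum2^{-kd}\le1$. Hence
\[
\cH^{d,\phi^d}_\infty(M\cap K(D))\le(3L^2)^d\sum\big(\lambda_k\phi(4^{-k})\big)^d2^{-kd}\le(3L^2\eta)^d,
\]
which is less than $\eps$ for small $\eta$.
\end{proof}

\section{Typical Besicovitch Sets are Thinner on Smooth Manifolds}

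The preceding construction is a product, and on a coordinate $d$-plane only $d$ of its factors help. To gain from all $n-1$ dimensions, we translate the pieces of the construction at random on every scale. We work with $v_k$ itself, which will also be needed for the converse.

\begin{theorem}\label{t:general}
Let $w$ be a weight such that
\begin{equation}\label{star}
\sum_s\big(v_{2^s}\,w(2^{-R2^s})\big)^{-1/p}=\infty\qquad\text{for every }R\ge1.
\end{equation}
For a typical $A$, the set $K(A)$ is $(n,w)$-null, and $\Cr(\cL(A),M)$ is $(d,w)$-null for all $1\le d\le p$, all $0<\alpha\le1$ and all $d$-dimensional $C^{1,\alpha}$ submanifolds $M$.
\end{theorem}

By \eqref{cond} and \eqref{upper}, the weight $w=\phi^p$ satisfies \eqref{star} when $\phi$ satisfies \eqref{O}. So this theorem contains Theorem~\ref{t:main}(a),(b).

\begin{proof}
It is enough to treat countably many $\alpha$. Fix $d,\alpha,L,\eps$. We construct an $\eps$-fan as required in Lemma~\ref{l:baire}, both for $\Gamma(L,\alpha)$ and for $[-L,L]^n$. Choose an integer $R\ge6$ so large that $\tau=3/R$ satisfies
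\begin{equation}\label{tau}
d-(2n+2)\tau>\frac{d(1+3\tau)}{1+\alpha}.
\end{equation}
Put
\[
N=\lceil(2n+1)/\tau\rceil,\qquad\sigma_j=2^{-(1+\tau)j},\qquad k_s=2^s,\qquad j_s=Rk_s.
\]
Then $\sigma_{j_s}=2^{-j_s-3k_s}$ and $\sum_{i>j}\sigma_i<\sigma_j$. We will take $\eta\in(0,1)$ small and then $s_0$ large. Implied constants may depend on $n,\alpha,L,\eps$, but not on $\eta$, on $s_0$, or on the number of steps.

\smallskip\noindent\emph{Step 1: one horizontal strip for each block of digits.}
Let
\[
\Delta_s=\min\Big\{1,\Big(\frac{\eta}{v_{k_s}w(\sigma_{j_s})}\Big)^{1/p}\Big\}
\]
if this number is at least $2^{-k_s}$, and call such $s$ \emph{active}. Otherwise let $\Delta_s=0$. By \eqref{star}, $\sum\Delta_s=\infty$. For active $s$ we have
\begin{equation}\label{active}
v_{k_s}\Delta_s^pw(\sigma_{j_s})\le\eta,\qquad w(\sigma_{j_s})\le2^{(n+p)k_s}\le2^{n\tau j_s}.
\end{equation}
Set $t_{s_0}=-L-1$ and $t_{s+1}=t_s+\Delta_s$. Let $s_1$ be the first index with $t_{s_1+1}\ge L+1$. From now on $s_0\le s\le s_1$, and levels range from $J_0=j_{s_0}$ to $J_1=j_{s_1}$.

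For $m\in I$, let $u_s=u_s(m)\in I$ be the vector whose binary digits are the digits of $m$ in places $j_s+1,\dots,2j_s$. Note that $2j_s=j_{s+1}$. Using Lemma~\ref{l:model}, define
\[
b(m)=\sum_{s}2^{-j_s}\big(\Delta_sa_{k_s}(u_s)-t_su_s\big),\qquad\ell_m(t)=(mt+b(m),t).
\]
Then $|b|\lesssim2^{-J_0}$. If $m,m'$ lie in one cube of level $j$, then
\begin{equation}\label{osc}
|\ell_m(t)-\ell_{m'}(t)|\lesssim2^{-(1-\tau)j}\qquad(|t|\le L+2).
\end{equation}
To see this, let $j_s\le j<j_{s+1}$. The terms of $b$ before the $s$th agree, and those after it are $O(2^{-j})$. The values of $2^{-j_s}u_s$ differ by at most $2^{-j}$. The values of $a_{k_s}(u_s)$ agree unless $j<j_s+2k_s$, and in that case $2^{-j_s}\le2^{-(1-\tau)j}$.

For active $s$ and $Q\in\cD_{j_s}$, put $E_Q=\{\ell_m(t):m\in Q,\ t_s\le t\le t_{s+1}\}$. If $m\in Q$ and $t=t_s+\Delta_st'$ with $t'\in[0,1]$, then
\[
mt+b(m)=c(Q,t)+2^{-j_s}\Delta_s\big(u_st'+a_{k_s}(u_s)\big)+O(2^{-2j_s}),
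\]
where $c(Q,t)$ does not depend on $m$. So each section of $E_Q$ is covered by $O(v_{k_s}4^{k_sp})$ balls of radius
\[
2^{-j_s}\Delta_s4^{-k_s}\ge\sigma_{j_s}\ge2^{-2j_s}.
\]
Since the slopes are bounded, each section of the $3\sigma_{j_s}$-neighborhood of $E_Q$ has measure $O(v_{k_s}\Delta_s^p|Q|)$. Define
\[
G_Q(z)=w(\sigma_{j_s})\Big(3-\frac{\dist(z,E_Q)}{\sigma_{j_s}}\Big)_+^N,
\]
and let $G_Q=0$ for all other dyadic cubes.

By \eqref{active}, $\int G_Q(x,t)\,dx\lesssim\eta|Q|$, and this integral vanishes unless $t$ is within $3\sigma_{j_s}$ of $[t_s,t_{s+1}]$. These intervals do not overlap, and $\sum_{j_s\ge j}\sigma_{j_s}\lesssim\sigma_j$. Therefore
\begin{equation}\label{mass}
\sum_Q\int G_Q\lesssim\eta,\qquad
\sum_{Q\subseteq S}\int_{B(z,\sigma_j)}G_Q\lesssim|S|\sigma_j\quad(S\in\cD_j,\ z\in\R^n).
\end{equation}

\smallskip\noindent\emph{Step 2: random translations.}
Let $\psi_r(z)=cr^{-n}(1-|z|/r)_+^N$, normalized to be a probability density on $\R^n$. Attach independent random vectors $\omega_S$ to the cubes $S\in\cD_j$, $J_0\le j\le J_1$. Their density is $\psi_{\eps/2}$ if $j=J_0$, and $\psi_{\sigma_j}$ if $j>J_0$. Put
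\[
W_Q=\sum_{S\supseteq Q}\omega_S,\qquad G(z)=\sum_QG_Q(z-W_Q).
\]
Code the line of slope $m\in Q\in\cD_{J_1}$ by the point $(b(m),0)+W_Q$, and let $D$ be the closure of the resulting set of codes. For large $s_0$ this is an $\eps$-fan.

Each $z\in K(D)\cap[-L,L]^n$ is within $\sigma_j$ of some $E_Q+W_Q$, where $j$ is the level of $Q$. Hence $G\ge w(\sigma_j)$ on $B(z,\sigma_j)$. Apply the $5r$-covering lemma to these balls. For $\gamma\in\Gamma(L,\alpha)$, apply it also to the balls $B(u,\sigma_j/L)$ with $\gamma(u)=z$. This gives
\begin{equation}\label{content}
\begin{gathered}
\cH^{n,w}_\infty\big(K(D)\cap[-L,L]^n\big)\lesssim\int G\lesssim\eta,\\
\cH^{d,w}_\infty\big(K(D)\cap\gamma([0,1]^d)\big)\lesssim\int_{[0,1]^d}G\circ\gamma.
\end{gathered}
\end{equation}
It remains to make the last integral small for all $\gamma$ at once.

\smallskip\noindent\emph{Step 3: two estimates for the martingale.}
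Let $f_j$ be obtained from $G$ by integrating out the vectors of level greater than $j$. Put
\[
X_j(\gamma)=\int_{[0,1]^d}f_j\circ\gamma,\qquad X_j^*=\sup_{\gamma\in\Gamma(L,\alpha)}X_j(\gamma).
\]
Then $f_{J_1}=G$. Every $W_Q$ has density $O(\eps^{-n})$, so \eqref{mass} gives $X^*_{J_0-1}\lesssim\eta$. For $j\ge J_0$,
\[
f_j=\sum_{\operatorname{level}(Q)<j}G_Q(\cdot-W_Q)+\sum_{S\in\cD_j}H_S(\cdot-W_S),\qquad
H_S=G_S+\sum_{Q\subsetneq S}G_Q*\kappa_{Q,S}.
\]
Here $\kappa_{Q,S}$ is the density of $W_Q-W_S$. It is the convolution of $\psi_{\sigma_{j+1}}$ with a probability measure, and it is supported in $B(0,\sigma_j)$. By \eqref{active} and \eqref{mass},
\[
0\le H_S\lesssim2^{n\tau j}+\sigma_j^{-n}|S|\sigma_j\lesssim2^{n\tau j}.
\]
By \eqref{osc}, $H_S$ is supported within $O(2^{-(1-\tau)j})$ of a single line $\ell_m$. Since $\pi_m$ is constant on each translate of this line, \eqref{trans} shows that $\{u:H_S(\gamma(u)-W_S)\ne0\}$ has diameter $O(2^{-(1-\tau)j})$. Thus
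\[
0\le Y_S:=\int_{[0,1]^d}H_S(\gamma(u)-W_S)\,du\lesssim2^{-(d-2n\tau)j}.
\]

Suppose the vectors of level less than $j$ have been fixed with $X^*_{j-1}\le1$. The $Y_S$ are then independent, $\sum\mathbb EY_S\le1$, and $X_j(\gamma)-X_{j-1}(\gamma)=\sum(Y_S-\mathbb EY_S)$. The variance of this sum is $O(2^{-(d-2n\tau)j})$. With $\theta_j=2^{-\tau j}$, Bernstein's inequality gives
\begin{equation}\label{bern}
\mathbb P\big(X_j(\gamma)>X_{j-1}(\gamma)+\theta_j\big)\le\exp\big(-c\,2^{(d-(2n+2)\tau)j}\big).
\end{equation}

We also need to compare nearby maps. If $a,a'\ge0$ and $|a-a'|\le\theta^2\le1$, then
\[
(a')^N\le(1+\theta)^Na^N+(2\theta)^N,
\]
as one sees by considering $a\ge\theta$ and $a<\theta$. Now $f_j$ is a positive superposition of functions $g^N$, with $g\ge0$ and $g$ Lipschitz with constant $1/\sigma_{j+1}$. These come from the $G_Q$ of level at most $j$, and from translates of $\psi_{\sigma_{j+1}}$. By \eqref{active} and \eqref{mass}, the total mass of the coefficients is $O(2^{(p+n\tau)j}+\sigma_{j+1}^{-n})=O(2^{2nj})$. Since $\theta_j^N2^{2nj}\le\theta_j$, we obtain
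\begin{equation}\label{cont}
\|\gamma-\gamma'\|_\infty\le\theta_j^2\sigma_{j+1}\quad\Longrightarrow\quad
X_j(\gamma')\le(1+\theta_j)^NX_j(\gamma)+C\theta_j.
\end{equation}

\smallskip\noindent\emph{Step 4: choosing the translations.}
By the theorem of Kolmogorov and Tikhomirov \cite{KT}, a bounded subset of $C^{1,\alpha}([0,1]^d,\R^n)$ contains a $\rho$-net in the uniform norm with at most $\exp(C\rho^{-d/(1+\alpha)})$ elements. For $\Gamma(L,\alpha)$ and $\rho=\theta_j^2\sigma_{j+1}$, this number is at most
\[
\exp\big(C\,2^{jd(1+3\tau)/(1+\alpha)}\big).
\]
By \eqref{tau}, its product with the bound in \eqref{bern} is less than $1$ for all $j\ge J_0$, once $s_0$ is large. So if $X_{j-1}^*\le1$, we can fix the vectors of level $j$ with $X_j\le X_{j-1}^*+\theta_j$ on the net. Then \eqref{cont} gives $X_j^*\le X_{j-1}^*+C\theta_j$.

For small $\eta$ and large $s_0$, the induction stays below $1$ and ends with $X^*_{J_1}\lesssim\eta+2^{-\tau J_0}$. Both contents in \eqref{content} are then less than $\eps$.
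\end{proof}

\section{The Integral Test is Sharp Exactly When the Volume Bound Is}

In a Hausdorff cover, the balls of a given size may capture only a small part of each segment. The next proposition composes such a partial configuration with itself until most of each segment is captured.

\begin{proposition}\label{p:compose}
Let $F\subset\R^n$ be a finite union of dyadic cubes of side $2^{-k}$, $k\ge1$. Let $b:I\to[0,1]^p$ be Borel, and put
\[
\lambda=|\{(m,t)\in I\times[0,1]:(mt+b(m),t)\in F\}|.
\]
Then for every integer $N\ge1$,
\begin{equation}\label{rec}
v_{3Nk}\lesssim_nN|F|+e^{-\lambda N/2}v_{Nk}.
\end{equation}
If \eqref{V} holds, then $\lambda^n\lesssim_nk^p|F|$.
\end{proposition}

\begin{proof}
In the cube of $\cD_k$ with corner $q$, choose $m_q$ for which
\[
Y_q=\{t\in[0,1]:(m_qt+b(m_q),t)\in F\}
\]
has at least the average measure over that cube. Put $b_q=b(m_q)$. The mean of $|Y_q|$ over $q$ is at least $\lambda$. For $t\in Y_q$, the point $qt+b_q$ is within $2^{-k}$ of $F_t$.

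Write $m\in I$ as $\sum_{i=0}^{N-1}2^{-ik}q_i+2^{-Nk}u$, where the $q_i$ are corners and $u\in I$. For $\theta_0,\dots,\theta_{N-1}\in[-1,1]$, consider the following line of slope $m$:
\[
x_m(t)=\sum_{i=0}^{N-1}2^{-ik}\big(q_i(t+\theta_i)+b_{q_i}\big)+2^{-Nk}\big(ut+a_{Nk}(u)\big).
\]
Fix $t\in[0,1]$. We estimate the measure of the $2^{-3Nk}$-neighborhood of $\{x_m(t):m\in I\}$.

Say that $(q_0,\dots,q_{N-1})$ is \emph{caught at stage $i$} if $t+\theta_i\in Y_{q_i}$. In that case $x_m(t)$ is within $O(2^{-(i+1)k})$ of one of $2^{ikp}$ translates of $2^{-ik}F_{t+\theta_i}$. Such a translate is a union of cubes of side $2^{-(i+1)k}$. So the tuples caught at stage $i$ contribute $O(|F_{t+\theta_i}|)$, and the integral of this in $t$ is $O(|F|)$.

By Lemma~\ref{l:model}, a tuple that is never caught contributes $O(2^{-Nkp}v_{Nk})$. There are $2^{Nkp}$ tuples in all. If the $\theta_i$ are independent and uniform, the expected proportion never caught is at most $(1-\lambda/2)^N$. Choose the $\theta_i$ so that the integral of this proportion over $t$ obeys the same bound. Now \eqref{sections} gives \eqref{rec}.

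Under \eqref{V} we have $v_{3Nk}\approx v_{Nk}\approx(Nk)^{-p}$, by \eqref{upper}. For $\lambda>0$, take $N=\lceil C/\lambda\rceil$ with $C$ large enough to absorb the last term of \eqref{rec}. Then $|F|\gtrsim N^{-n}k^{-p}\gtrsim\lambda^nk^{-p}$.
\end{proof}

\begin{lemma}\label{l:lower}
No Besicovitch set is $(n,w)$-null in either of these cases:
\begin{enumerate}[(a)]
\item \eqref{V} holds and $w=\phi^p$, where $\phi$ violates \eqref{O};
\item $w(r)=\log^\beta(1/r)$ for small $r$, where $\beta>\beta_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $B$ is null, so is $B^*$. Cover $B^*$ by open balls with $\sum r_i^nw(r_i)<\eta$, where $\eta$ is small. A compact segment inside an open set stays inside when its slope changes slightly. By compactness of $[0,1]^p$, there is a finitely valued Borel map $b:I\to[0,1]^p$ such that finitely many of the balls cover all the segments $\{(mt+b(m),t):0\le t\le1\}$.

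Let $F_s$ be the union of the dyadic cubes of side $2^{-2^{s+1}}$ that meet one of these balls with radius in $(2^{-2^{s+1}},2^{-2^s}]$. Let $\lambda_s$ be the corresponding number from Proposition~\ref{p:compose}. Only large $s$ occur, and
\begin{equation}\label{layers}
\sum_s\lambda_s\ge1,\qquad\sum_sw(2^{-2^s})|F_s|\lesssim\eta.
\end{equation}
In case (a), Proposition~\ref{p:compose} and H\"older's inequality give
\[
1\lesssim\sum_s\big(2^{sp}|F_s|\big)^{1/n}
\le\Big(\sum_sw(2^{-2^s})|F_s|\Big)^{1/n}\Big(\sum_s\frac{2^s}{\phi(2^{-2^s})}\Big)^{p/n}\lesssim\eta^{1/n},
\]
by \eqref{cond}. This is false for small $\eta$.

In case (b), fix $\beta'\in(\beta_n,\beta)$, so that $v_k\gtrsim k^{-\beta'}$. Some large $s$ has $\lambda_s\ge s^{-2}$. Use \eqref{rec} with $N=s^4$ and $k=2^{s+1}$. The last term is $O(e^{-s^2/2})$ and can be absorbed, so $|F_s|\gtrsim s^{-4-4\beta'}2^{-s\beta'}$. This contradicts \eqref{layers}.
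\end{proof}

To reach slices we use a gauge version of the Marstrand--Mattila slicing argument.

\begin{lemma}\label{l:slice}
Let $w_0,w$ be weights with $w_0(r)\lesssim r^{-1/8}$ and $w_0(r^2)\lesssim w(r)$ for $r\le1$. Suppose that no Besicovitch set is $(n,w_0)$-null, and let $1\le d\le p$. Then every Besicovitch family $\cL$ crosses some affine $d$-plane in a set that is not $(d,w)$-null.
\end{lemma}

\begin{proof}
Choose a closed ball $U$ of directions and a nonempty open set $\mathcal O$ of $d$-dimensional subspaces, none of which contains a direction of $U$. Let $K$ be the union of the lines of $\cL$ with direction in $U$, intersected with a large closed ball. It is compact, and finitely many rotated copies of it form a Besicovitch set. So $K$ is not $(n,w_0)$-null.

Frostman's lemma \cite[Chapter 8]{Mat}, whose dyadic proof applies to any gauge, gives a probability measure $\mu$ on $K$ with $\mu(B(z,r))\lesssim r^nw_0(r)$ for dyadic $r\le1$. Its $(n-\frac14)$-energy is finite, so $\int|\hat\mu(\xi)|^2|\xi|^{-1/4}d\xi<\infty$.

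Let $g_r$ be the Gaussian measure on $\R^n$ with Fourier transform $e^{-r^2|\xi|^2}$, and let $g_{\Pi,r}$ be the analogous measure on a $d$-dimensional subspace $\Pi$. For $r=2^{-k}$ write
\[
\mu*g_{\Pi,r}=\mu*g_{r^2}*g_{\Pi,r}+e_{\Pi,k}.
\]
The first term has density $O(w_0(r^2))=O(w(r))$. The average of $|\hat g_{\Pi,r}(\xi)|^2$ over $\Pi$ is $O((r|\xi|)^{-1})$, and $|1-\hat g_{r^2}(\xi)|^2\le(r^2|\xi|)^{3/4}$. By Plancherel's theorem,
\[
\int\|e_{\Pi,k}\|_2^2\,d\Pi\lesssim r^{1/2}\int|\hat\mu(\xi)|^2|\xi|^{-1/4}\,d\xi\lesssim2^{-k/2}.
\]
Fix $\Pi\in\mathcal O$ with $\sum_k\|e_{\Pi,k}\|_2^2<\infty$. Then $\mu*g_{\Pi,r}$ is absolutely continuous, and hence so is the projection of $\mu$ to $\Pi^\perp$. Disintegrate $\mu=\int_{\Pi^\perp}\mu_y\,dy$.

By Fubini's theorem and uniqueness of disintegration, some plane $M=\Pi+y$ has the following properties. The measure $\mu_y$ is nonzero and is carried by $K\cap M$. For every $k$, the density of $\mu_y*g_{\Pi,2^{-k}}$ on $M$ is at most $Cw(2^{-k})+|e_{\Pi,k}|$. Finally, $\sum_k\|e_{\Pi,k}\|_{L^2(M)}^2<\infty$.

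Cover $K\cap M$ by balls in $M$ with dyadic radii $r_i\le1$, and put $\Sigma=\sum r_i^dw(r_i)$. Let $E_k$ be the union of the balls of radius $2^{-k}$, and $E_k'$ the union of their doubles. Then
\[
\mu_y(E_k)\lesssim(\mu_y*g_{\Pi,2^{-k}})(E_k')\lesssim w(2^{-k})|E_k'|+\|e_{\Pi,k}\|_{L^2(M)}|E_k'|^{1/2}.
\]
Summing and using Cauchy--Schwarz gives $\mu_y(M)\lesssim\Sigma+\Sigma^{1/2}$. So $K\cap M$ is not $(d,w)$-null. By the choice of $\mathcal O$, it is contained in $\Cr(\cL,M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:equiv}]
Lemma~\ref{l:lower}(a) shows that (i) implies (ii).

Assume (ii), and let $\phi$ violate \eqref{O}. Take a weight $\phi_0$ equal to $\min\{\phi(\sqrt r),\log^2(1/r)\}$ for small $r$. It also violates \eqref{O}. Lemma~\ref{l:slice} with $w_0=\phi_0^p$ and $w=\phi^p$ gives (iii).

Suppose that (i) fails. Since $V_n$ is monotone, there are powers of two $K_1<K_2<\cdots$ with $v_{K_i}\le(2^iK_i)^{-p}$. Define a weight by $\phi(2^{-x})=2^iK_i$, where $i$ is the least index with $x\le iK_i$. Then
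\[
\int_0^\infty\frac{dx}{\phi(2^{-x})}\le\sum_ii2^{-i}<\infty,
\]
so $\phi$ violates \eqref{O}. On the other hand, $v_{K_i}\phi(2^{-RK_i})^p\le1$ for $i\ge R$. Hence $w=\phi^p$ satisfies \eqref{star}, and Theorem~\ref{t:general} shows that (iii) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exp}]
If $\beta<\beta_n$, monotonicity gives $\liminf_s2^{s\beta}v_{2^s}=0$. So \eqref{star} holds and Theorem~\ref{t:general} applies. If $\beta>\beta_n$, combine Lemma~\ref{l:lower}(b) with Lemma~\ref{l:slice} for $w_0=w$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:keich}]
For $r\le1$ put $\phi(r)=\inf_{0<s\le r}h(s)/s^2$. This is nonincreasing, and $r^2\phi(r)\le h(r)$. For any $s\le r$, a ball of radius $r$ is covered by $O(r^2/s^2)$ sets of diameter $s$. So $h$ and $r^2\phi(r)$ have the same null sets in the plane.

If $\phi(1)=0$, then $\phi\equiv0$, every set is null, and the integral diverges. Otherwise $\phi/\phi(1)$ extends to a weight, and the claim follows from Theorem~\ref{t:main}(a) and Theorem~\ref{t:equiv}(ii). For a compact example, intersect $K(A)$ with a large closed ball.
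\end{proof}

\section{Typical Code Sets Have Null Projections in All but One Direction}

\begin{proof}[Proof of Theorem~\ref{t:proj}]
Fix $\eta>0$ and $\Pi_0\ne\R^k\times\{0\}$. The $n$-dimensional space $\Pi_0^\perp$ differs from $\{0\}\times\R^n$, so it contains a vector $(u,v)$ with $u\ne0$. Choose a linear map $T:\R^k\to\R^n$ with $Tu=v$. The $k$-dimensional Jacobian of $x\mapsto\proj_\Pi(x,Tx)$ vanishes at $\Pi=\Pi_0$. It is therefore less than $\eta$ on a compact neighborhood $\mathcal N$ of $\Pi_0$.

Let $\mathcal G$ be the set of $A$ with $\cH^k(\proj_\Pi A)<\eta$ for all $\Pi\in\mathcal N$. Lebesgue measure is upper semicontinuous on compact sets, so this quantity is upper semicontinuous in $(A,\Pi)$. Since $\mathcal N$ is compact, $\mathcal G$ is open.

To prove density, fix $A$ and a small $\eps>0$. Divide $[0,1]^k$ into congruent closed cubes $Q$ with centers $x_Q$. Choose $y_Q\in[\eps,1-\eps]^n$ within $\eps$ of the fiber of $A$ over $x_Q$. Let $A'$ be the union of a finite $\eps$-net of $A$ and the graphs
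\[
\{(x,y_Q+T(x-x_Q)):x\in Q\}.
\]
If the cubes are small enough, $A'$ is a code set within $O(\eps)$ of $A$. For $\Pi\in\mathcal N$ we have $\cH^k(\proj_\Pi A')<\eta\sum|Q|=\eta$. Thus $\mathcal G$ is dense.

For each $\eta=1/i$, countably many of the neighborhoods $\mathcal N$ cover all subspaces other than $\R^k\times\{0\}$. The intersection of all the corresponding sets $\mathcal G$ is the required residual set.
\end{proof}

\end{document}
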